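\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Uh}{\mathrm{U}_{\hbar}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}

\title{Weyl Algebras, Quantum Minors, and the Kirillov Projector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B35; 17B37}

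\begin{document}

\begin{abstract}
We give a short, self-contained proof of Kalmykov's theorem that the Kirillov
projector, an explicit product of series in quantum minors, projects every
Whittaker module over the mirabolic subalgebra of $\gl_N$ onto its Whittaker
vectors along the image of a shifted Borel subalgebra. The proof is one
induction on $N$. Its ingredients are Laplace expansions, the structure of
locally nilpotent modules over a Weyl algebra, and the binomial theorem.
\end{abstract}

\maketitle

\section{Introduction}

Highest weight vectors in a sufficiently generic module over a reductive Lie
algebra can be produced by a universal formula, the \emph{extremal projector}
\cite{AST}. The \emph{Whittaker vectors} studied by Kostant \cite{Kostant} are
their counterparts for a non-degenerate character of the maximal nilpotent
subalgebra. For $\gl_N$, a universal formula for these was found by Kalmykov
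\cite{Kal}, who named it the \emph{Kirillov projector}. It underlies his
construction of the rational Cremmer--Gervais $R$-matrix and of the vertex-IRF
transformation in loc.\ cit., and it was applied to shuffle algebras and the
Toda lattice in \cite{KalToda}.

The formula involves only the \emph{mirabolic subalgebra} $\m_N\subset\gl_N$,
spanned by the matrix units $E_{ij}$ with $j<N$. For $i>j$, let
$\Delta_{ij}(v)$ be $(-1)^{i-j-1}$ times the quantum (Capelli) determinant of
the block $(E_{ab}+\delta_{ab}v)_{j\le a,b<i}$, and put
\[
P_{ij}(v)=\sum_{k\ge0}\frac{(E_{ij}-\delta_{i,j+1})^k}{\hbar^k\,k!}\,
\Delta_{ij}(v)\Delta_{ij}(v-\hbar)\cdots\Delta_{ij}(v-k\hbar+\hbar),
\]
where $\hbar$ is the parameter of the asymptotic enveloping algebra. Given
$\vec u=(u_1,\dots,u_{N-1})$, the Kirillov projector $P_{\m_N}(\vec u)$ is the
product of all the $P_{ij}(u_j)$ in the order specified in
Definition~\ref{def:projector}. The purpose of this paper is to give a simple
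proof of the main theorem of \cite{Kal}, see Theorem~\ref{thm:main}.

\begin{thmx}[{\cite[Theorem 5.3]{Kal}}]
On every right Whittaker module over $\m_N$, the operator $P=P_{\m_N}(\vec u)$
is an idempotent that fixes all Whittaker vectors and satisfies
\begin{alignat*}{2}
P\cdot(E_{ij}-\delta_{i,j+1})&=0,&\qquad&1\le j<i\le N,\\
(E_{ij}+\delta_{ij}u_i)\cdot P&=0,&&1\le i\le j\le N-1.
\end{alignat*}
No other linear operator has these properties.
\end{thmx}

The only earlier proof we know is the original one
\cite[Sections 4.2 and 5.1--5.3]{Kal}. It verifies each of the two families of
relations by commuting generators through the product. This takes several
nested inductions, a resolvent identity for the quantum comatrix,
homomorphisms between Yangians, and resummation of Taylor expansions of minors
in the spectral parameter. None of these is needed here.

Let us outline our argument. The algebra $\m_N$ contains two copies of
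$\m_{N-1}$, in the lower right and in the upper left corner. If $P'$ and $Q$
are their projectors, then induction gives
\[
P=P'\,Q\,P_{N1}(u_1),
\]
so only one series has to be examined. The last row and the last nonzero
column of $\m_N$ give rise to an action of a Weyl algebra, and this shows that
any vector in the image of $P'Q$ has the form
\[
\sum_{m\ge0}z_m\,\Delta_{N1}(u_1)\cdots\Delta_{N1}(u_1-m\hbar+\hbar)
\]
with Whittaker vectors $z_m$. The series $P_{N1}(u_1)$ multiplies the $m$-th
term by $(1-1)^m$, which proves the first family of relations. The second
family follows from the first and from the same Weyl algebra, with no further
computation involving minors.

Several of the ingredients are known. Splitting off a Weyl algebra to pass
from $\m_N$ to $\m_{N-1}$ goes back to Gelfand and Kirillov \cite{GK}. The
subspace $K$ of Section~\ref{subsect:last_row} is an analog, with invariants
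in place of coinvariants, of the Bernstein--Zelevinsky functor $\Phi^-$
\cite{BZ}, see also \cite{AGS}. Lemma~\ref{lm:weyl} is the elementary case of
Kashiwara's lemma, whose kinship with the structure of Whittaker modules is
pointed out in \cite[Section 6]{GG}. The identities of
Section~\ref{sect:minors} can be found in \cite{Molev} or \cite{Kal}, and
Lemma~\ref{lm:shift} is, up to a sign, \cite[Corollary 5.19]{Kal}. Our
contribution is the inductive step described above. Every fact we use, apart
from the PBW theorem, is proved in the text.

\medskip
\noindent\textbf{Structure of the paper.}
In Section~\ref{sect:background}, we fix conventions on Whittaker modules and
describe the Weyl algebra action. In Section~\ref{sect:minors}, we establish
the required properties of quantum minors. In Section~\ref{sect:projector}, we
recall the Kirillov projector and prove the theorem.

\section{Background: Whittaker modules}\label{sect:background}

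\subsection{General setup}

The ground field $\C$ has characteristic zero. All operators act on the right,
so $ab$ means ``first $a$, then $b$'', and $[a,b]=ab-ba$. Throughout,
\[
n:=N-1.
\]
The asymptotic enveloping algebra $\Uh(\m_N)$ is generated over $\C[\hbar]$ by
$E_{ij}$, $1\le i\le N$, $1\le j\le n$, subject to
\[
[E_{ij},E_{kl}]=\hbar(\delta_{jk}E_{il}-\delta_{li}E_{kj}).
\]
By the PBW theorem, it embeds into $\Uh(\m_N)[\hbar^{-1}]$. We write
$L_{ij}(v)=E_{ij}+\delta_{ij}v$, and for $\vec u\in\C[\hbar]^{n}$ we set
\[
\fb^{\vec u}=\spn\bigl(L_{ij}(u_i)\mid 1\le i\le j\le n\bigr).
\]

Let $\n_-=\spn(E_{ij}\mid i>j)$, with the unipotent group $N_-$ and the
character $\psi(E_{ij})=\delta_{i,j+1}$. The elements
\[
f_{ij}=\hbar^{-1}\bigl(E_{ij}-\psi(E_{ij})\bigr),\qquad 1\le j<i\le N,
\]
obey the commutation relations of the Lie algebra $\n_-$. Let
$\cA_N\subset\Uh(\m_N)[\hbar^{-1}]$ be the subalgebra generated by them and by
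$\Uh(\m_N)$.

\begin{Definition}
A \emph{Whittaker module} over $\m_N$ is a right $\cA_N$-module $W$ on which
each $f_{ij}$ is locally nilpotent. The common kernel of the $f_{ij}$ is
denoted by $W^{N_-}$; its elements are the \emph{Whittaker vectors}.
\end{Definition}

\begin{Remark}
This covers \cite[Definition 5.1]{Kal}, which asks for a right
$\Uh(\m_N)$-module on which the $f_{ij}$ act and integrate to $N_-$. Indeed,
$\cA_N$ is presented by the relations $\hbar f_{ij}=E_{ij}-\psi(E_{ij})$ and
the commutation relations among the $f_{ij}$ and $E_{kl}$: these reduce any
product to ordered monomials in the $f_{ij}$ and the $E_{kl}$ with $k\le l$,
and such monomials are linearly independent over $\C[\hbar]$. We assume
nothing about the action of $\hbar$ on $W$; for example, it may act by $1$.
\end{Remark}

We regard $\m_n$ as the upper left corner of $\m_N$. Following \cite{Kal}, we
denote by ${}_1\m_N$ its copy in the lower right corner, embedded by
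$E_{ij}\mapsto E_{i+1,j+1}$. Both embeddings respect $\psi$, so a Whittaker
module over $\m_N$ restricts to a Whittaker module over either corner.

\subsection{Weyl algebra}\label{subsect:last_row}

The following lemma is standard.

\begin{Lemma}\label{lm:weyl}
Let $\partial_1,\dots,\partial_n,x_1,\dots,x_n$ be operators on a vector space
$W$ such that
\[
[\partial_l,\partial_r]=[x_l,x_r]=0,\qquad[\partial_l,x_r]=\delta_{lr},
\]
and each $\partial_l$ is locally nilpotent. Let $K$ be the common kernel of
the $\partial_l$. Then the action map $K\otimes\C[x_1,\dots,x_n]\to W$ is
bijective, and it identifies $\partial_l$ with $-\partial/\partial x_l$.
\end{Lemma}

\begin{proof}
Take $n=1$ and omit the indices. For $y\in K$ we have
$yx^k\partial=-kyx^{k-1}$. Applying $\partial^k$ to a relation
$\sum_{i\le k}y_ix^i=0$ with $y_i\in K$ gives $y_k=0$, so the map is
injective. If $w\partial^{k+1}=0$, then $y=w\partial^k$ lies in $K$ and
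$w-(-1)^kyx^k/k!$ is killed by $\partial^k$, so the map is surjective by
induction on $k$. For general $n$, the remaining pairs $\partial_l,x_l$
preserve $\ker\partial_1$, and we iterate.
\end{proof}

Now let $W$ be a Whittaker module over $\m_N$, where $N\ge2$. To the last row
and the last column we attach
\[
K=\{w\in W\mid wf_{N1}=\dots=wf_{Nn}=0\},\qquad
\fc=\spn\bigl(L_{ln}(u_n)\mid 1\le l\le n\bigr).
\]

\begin{Proposition}\label{prop:last_row}\leavevmode
\begin{enumerate}
\item $K$ is a Whittaker module over $\m_n$, and its space of Whittaker
vectors is $W^{N_-}$.
\item $W=K\oplus W\fc$.
\item If $wf_{Nl}=0$ for $2\le l\le n$, then $w\in\sum_{m\ge0}KE_{1n}^m$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For $i\le n$ and $j\le n-1$ we have
$[f_{Nl},E_{ij}]=\hbar\delta_{li}f_{Nj}$, and, if $i>j$, also
$[f_{Nl},f_{ij}]=\delta_{li}f_{Nj}$. Hence $K$ is stable under $\cA_n$, and
(1) follows.

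The operator $Z=E_{Nn}=1+\hbar f_{Nn}$ is invertible on $W$, because $f_{Nn}$
is locally nilpotent. We claim that Lemma~\ref{lm:weyl} applies to
\[
\partial_l=f_{Nl},\qquad x_l=Z^{-1}L_{ln}(u_n),\qquad 1\le l\le n.
\]
The $\partial_l$ commute with each other and with $Z$, and
$[f_{Nl},E_{rn}]=\delta_{lr}Z$; thus $[\partial_l,x_r]=\delta_{lr}$. The
elements $Z,E_{1n},\dots,E_{n-1,n}$ commute pairwise, and each of them is an
eigenvector of $[E_{nn},-]$ with eigenvalue $-\hbar$. So the ratios
$x_1,\dots,x_{n-1}$ commute with each other, with $Z$ and with $E_{nn}$, and
therefore with $x_n$. This proves the claim.

We get $W=K\oplus\sum_lWx_l$, which is (2), since $WZ^{-1}=W$. Moreover, a
vector as in (3) lies in $\sum_mKx_1^m$. The relation
$L_{1n}(v)Z^{-1}=Z^{-1}L_{1n}(v+\hbar)$, in which the shift matters only for
$n=1$, shows that $x_1^m\in Z^{-m}\C[\hbar][E_{1n}]$. As $Z$ is the identity
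on $K$, we obtain (3).
\end{proof}

\section{Quantum minors}\label{sect:minors}

\subsection{General definition and properties}

The material of this subsection is classical, see
\cite[Sections 1.6 and 1.7]{Molev}; we include the proof for completeness.
Take row indices $a_1,\dots,a_m\le N$ and column indices $b_1,\dots,b_m\le n$,
with repetitions allowed. The corresponding \emph{quantum minor} is
\begin{equation}\label{eq:minor}
\begin{split}
L^{a_1\dots a_m}_{b_1\dots b_m}(v)
&=\sum_{\sigma\in S_m}\sgn(\sigma)L_{a_{\sigma(1)}b_1}(v)
L_{a_{\sigma(2)}b_2}(v-\hbar)\cdots L_{a_{\sigma(m)}b_m}(v-m\hbar+\hbar)\\
&=\sum_{\sigma\in S_m}\sgn(\sigma)L_{a_1b_{\sigma(1)}}(v-m\hbar+\hbar)\cdots
L_{a_{m-1}b_{\sigma(m-1)}}(v-\hbar)L_{a_mb_{\sigma(m)}}(v).
\end{split}
\end{equation}
The empty minor is $1$.

\begin{Proposition}\label{prop:minors}\leavevmode
\begin{enumerate}
\item The two sums in \eqref{eq:minor} agree. They are antisymmetric in the
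row indices and in the column indices.
\item There are Laplace expansions along the last column, the last row, and
the first row:
\begin{align}
L^{a_1\dots a_m}_{b_1\dots b_m}(v)
&=\sum_{p=1}^m(-1)^{m-p}L^{a_1\dots\hat a_p\dots a_m}_{b_1\dots b_{m-1}}(v)\,
L_{a_pb_m}(v-m\hbar+\hbar)\label{eq:last_col}\\
&=\sum_{p=1}^m(-1)^{m-p}
L^{a_1\dots a_{m-1}}_{b_1\dots\hat b_p\dots b_m}(v-\hbar)\,
L_{a_mb_p}(v)\label{eq:last_row}\\
&=\sum_{p=1}^m(-1)^{p-1}L_{a_1b_p}(v-m\hbar+\hbar)\,
L^{a_2\dots a_m}_{b_1\dots\hat b_p\dots b_m}(v).\label{eq:first_row}
\end{align}
\item With $k$ and $l$ inserted in the $p$-th position,
\[
\bigl[E_{kl},L^{a_1\dots a_m}_{b_1\dots b_m}(v)\bigr]
=\hbar\sum_{p=1}^m\Bigl(\delta_{la_p}L^{a_1\dots k\dots a_m}_{b_1\dots b_m}(v)
-\delta_{kb_p}L^{a_1\dots a_m}_{b_1\dots l\dots b_m}(v)\Bigr).
\]
In particular, $L^{a_1\dots a_m}_{a_1\dots a_m}(v)$ commutes with $E_{kl}$
whenever $k,l\in\{a_1,\dots,a_m\}$.
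\end{enumerate}
\end{Proposition}

\begin{proof}
The defining relations can be written as
\begin{equation}\label{eq:adjoint}
[E_{kl},L_{ab}(v)]=\hbar\bigl(\delta_{la}L_{kb}(v)-\delta_{kb}L_{al}(v)\bigr).
\end{equation}
For $m=2$, with rows $a,c$ and columns $b,d$, the two sums differ by
\[
\hbar\delta_{ab}L_{cd}(v)-\hbar\delta_{cd}L_{ab}(v)+[E_{ad},L_{cb}(v)]=0.
\]
For any $m$, the first sum is visibly antisymmetric in the rows and the second
in the columns. Applying the case $m=2$ to two adjacent factors, we see that
each sum is antisymmetric in both. So both are values of
\[
\frac1{m!}\sum_{\sigma,\tau\in S_m}\sgn(\sigma\tau)
L_{a_{\sigma(1)}b_{\tau(1)}}(v_1)\cdots L_{a_{\sigma(m)}b_{\tau(m)}}(v_m),
\]
at the same arguments taken in opposite orders. This expression is symmetric
in $v_1,\dots,v_m$, because $L_{ab}(s)L_{cd}(t)+L_{cd}(s)L_{ab}(t)$ is
symmetric in $s,t$. This proves (1). For (2), group the terms of
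\eqref{eq:minor} by their last or first factor. The formula in (3) is
\eqref{eq:adjoint} combined with the Leibniz rule. In the special case, its
terms have a repeated index if $k\ne l$, and they cancel if $k=l$.
\end{proof}

For $1\le j<i\le N$, set
\begin{gather*}
\Delta_{ij}(v)=L^{j+1,\dots,i-1,j}_{j,\dots,i-1}(v)
=(-1)^{i-j-1}L^{j\dots i-1}_{j\dots i-1}(v),\\
\Delta^{(k)}_{ij}(v)=\Delta_{ij}(v)\Delta_{ij}(v-\hbar)\cdots
\Delta_{ij}(v-k\hbar+\hbar),\qquad\Delta_{ij}^{(0)}(v)=1.
\end{gather*}
The factors of $\Delta^{(k)}_{ij}(v)$ commute by
Proposition~\ref{prop:minors}(3). The expansion \eqref{eq:last_row} reads
\begin{equation}\label{eq:delta}
\Delta_{ij}(v)=\sum_{l=j}^{i-1}(-1)^{i-1-l}
L^{j+1\dots i-1}_{j\dots\hat l\dots i-1}(v-\hbar)\,L_{jl}(v).
\end{equation}

\subsection{Technical lemmas}

We need two more facts. Both appear in \cite{Kal}, see Propositions 4.7 and
4.8 and the proof of Lemma 5.8 there. The relation \eqref{eq:exchange} is
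obtained in loc.\ cit.\ from a homomorphism of Yangians; we derive it in the
manner of Cramer's rule.

\begin{Lemma}\label{lm:corner}
Let $r\le N$, and let $z$ be a vector of a Whittaker module such that
$zf_{ij}=0$ for $j<i\le r$. Then $zL^{2\dots r}_{1\dots r-1}(v)=z$.
\end{Lemma}

\begin{proof}
Apply a term of the first sum in \eqref{eq:minor} to $z$, one factor at a
time. The first factor is $E_{a1}$ with $a\ge2$; it fixes $z$ if $a=2$ and
kills it otherwise. If $a=2$, the second factor is $E_{b2}$ with $b\ge3$, and
so on. Only $E_{21}E_{32}\cdots E_{r,r-1}$ survives, and it fixes $z$.
\end{proof}

From now on we abbreviate
\[
\Delta(v)=\Delta_{N1}(v)=L^{2,\dots,n,1}_{1,\dots,n}(v),\qquad
M(v)=L^{2,\dots,n,N}_{1,\dots,n}(v).
\]

\begin{Lemma}\label{lm:derivative}
For $m\ge1$, we have
$[f_{N1},\Delta^{(m)}(v)]=m\,M(v)\,\Delta^{(m-1)}(v-\hbar)$.
\end{Lemma}

\begin{proof}
The case $m=1$ is Proposition~\ref{prop:minors}(3). By the Leibniz rule, the
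general case reduces to
\begin{equation}\label{eq:exchange}
\Delta(v)M(v-\hbar)=M(v)\Delta(v-\hbar).
\end{equation}
For $l\le n$, the minor $L^{2,\dots,n,1,N}_{1,\dots,n,l}(v)$ has a repeated
column, so \eqref{eq:last_col} gives
\[
0=\Delta(v)L_{Nl}(v-n\hbar)-M(v)L_{1l}(v-n\hbar)
+\sum_{a=2}^nC_aL_{al}(v-n\hbar),
\]
where the cofactors $C_a$ do not depend on $l$. Multiply on the right by
$(-1)^{l-1}L^{2\dots n}_{1\dots\hat l\dots n}(v-\hbar)$ and sum over $l$. By
\eqref{eq:first_row}, this replaces each $L_{al}(v-n\hbar)$ by
$L^{a,2,\dots,n}_{1,\dots,n}(v-\hbar)$. The latter is $0$ for $2\le a\le n$,
it is $(-1)^{n-1}M(v-\hbar)$ for $a=N$, and it is
$(-1)^{n-1}\Delta(v-\hbar)$ for $a=1$. We arrive at \eqref{eq:exchange}.
\end{proof}

\section{Kirillov projector}\label{sect:projector}

For $1\le j<i\le N$ and $v\in\C[\hbar]$, consider the series
\[
P_{ij}(v)=\sum_{k\ge0}\frac{f_{ij}^k}{k!}\,\Delta_{ij}^{(k)}(v).
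\]
This is the series $P^\psi_{ij}(v)$ of \cite[Section 5]{Kal}; its sign
$(-1)^{(i+j+1)k}$ has been absorbed into $\Delta^{(k)}_{ij}(v)$. On any given
vector of a Whittaker module, only finitely many terms are nonzero.

\begin{Definition}[{\cite[Definition 5.2]{Kal}}]\label{def:projector}
The \emph{Kirillov projector} with parameters $\vec u\in\C[\hbar]^{N-1}$ is
\[
P_{\m_N}(\vec u)=R_{N-1}\cdots R_2R_1,\qquad
R_j=P_{j+1,j}(u_j)P_{j+2,j}(u_j)\cdots P_{Nj}(u_j).
\]
\end{Definition}

\begin{Theorem}\label{thm:main}
Let $W$ be a Whittaker module over $\m_N$ and $\vec u\in\C[\hbar]^{N-1}$. The
operator $P=P_{\m_N}(\vec u)$ on $W$ has the following properties:
\begin{enumerate}
\item $WP\subset W^{N_-}$; in particular, $P\,(x-\psi(x))=0$ for $x\in\n_-$;
\item $(E_{ij}+\delta_{ij}u_i)\,P=0$ for $1\le i\le j\le N-1$;
\item $zP=z$ for $z\in W^{N_-}$.
\end{enumerate}
It is the only linear operator with these properties. It is idempotent, and it
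induces an inverse to the natural map $W^{N_-}\to W/W\fb^{\vec u}$.
\end{Theorem}

\begin{proof}
The factor $P_{ij}(u_j)$ fixes every vector killed by $f_{ij}$, which gives
(3). For $k\ge1$, we may write $\Delta_{ij}^{(k)}(u_j)$ with
$\Delta_{ij}(u_j)$ as its last factor, so it lies in
$\Uh(\m_N)\fb^{\vec u}$ by \eqref{eq:delta}. (This observation is also used in
\cite{Kal}, to prove uniqueness.) Therefore no factor of $P$ changes the class
of a vector modulo $W\fb^{\vec u}$, and
\begin{equation}\label{eq:congruence}
wP-w\in W\fb^{\vec u}\qquad\text{for all }w\in W.
\end{equation}
Together with (1)--(3), this says that $W=W^{N_-}\oplus W\fb^{\vec u}$ and
that $P$ is the projection onto the first summand. The last assertions of the
theorem follow.

We prove (1) and (2) by induction on $N$, for all $W$ and $\vec u$ at once.
For $N=1$, we have $\m_1=0$ and $P=1$, and there is nothing to check. The
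inductive step is carried out in Propositions~\ref{prop:right}
and~\ref{prop:left}.
\end{proof}

In the next two subsections, $N\ge2$ and the theorem is assumed for $\m_n$.
We put $u=u_1$. For $v\in\C[\hbar]$, we write
\[
Q(v)=P_{\m_n}(v,u_2,\dots,u_{n-1}),\qquad\fb(v)=\fb^{(v,u_2,\dots,u_{n-1})}
\]
for the projector and the shifted Borel subalgebra of the upper left corner.
If $N=2$, this means $Q(v)=1$ and $\fb(v)=0$. The spaces $K$ and $\fc$ are
those of Proposition~\ref{prop:last_row}.

\subsection{Right \texorpdfstring{$\n_-^\psi$}{n}-invariance}

We start with one lemma about the last factor of $P$ and one about $Q(v)$.

\begin{Lemma}\label{lm:binomial}
For $z\in W^{N_-}$ and $m\ge0$, we have
$z\Delta^{(m)}(u)P_{N1}(u)=\delta_{m0}\,z$.
\end{Lemma}

\begin{proof}
We have $zf_{N1}=0$, and $zM(v)=z$ by Lemma~\ref{lm:corner}. So
Lemma~\ref{lm:derivative} gives
$z\Delta^{(m)}(v)f_{N1}=-m\,z\Delta^{(m-1)}(v-\hbar)$ for $m\ge1$ and every
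$v$. Iterating, we find
\[
z\Delta^{(m)}(u)P_{N1}(u)
=\sum_{k=0}^m(-1)^k\binom mk z\Delta^{(m-k)}(u-k\hbar)\Delta^{(k)}(u)
=\sum_{k=0}^m(-1)^k\binom mk z\Delta^{(m)}(u),
\]
and the binomial theorem finishes the proof.
\end{proof}

\begin{Lemma}\label{lm:shift}
If $N\ge3$, then $E_{1n}Q(v)=Q(v-\hbar)\Delta(v)$ on $W$.
\end{Lemma}

\begin{proof}
By the induction hypothesis, $W$ is the sum of $W\fb(v-\hbar)$ and the space
of Whittaker vectors for $\m_n$. For $i\le j\le n-1$ we have
$[E_{ij},E_{1n}]=\hbar\delta_{j1}E_{1n}$, so
$\fb(v-\hbar)E_{1n}=E_{1n}\fb(v)$. Hence both sides vanish on
$W\fb(v-\hbar)$.

Let $y$ be a Whittaker vector for $\m_n$. So is $y\Delta(v)$, by
Proposition~\ref{prop:minors}(3). Expand $y\Delta(v)$ by \eqref{eq:delta}. The
terms with $l<n$ lie in $W\fb(v)$, and the term with $l=n$ is
$yL^{2\dots n}_{1\dots n-1}(v-\hbar)E_{1n}=yE_{1n}$ by Lemma~\ref{lm:corner}.
Therefore
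\[
yE_{1n}Q(v)=y\Delta(v)Q(v)=y\Delta(v)=yQ(v-\hbar)\Delta(v).\qedhere
\]
\end{proof}

\begin{Proposition}\label{prop:right}
We have $WP\subset W^{N_-}$.
\end{Proposition}

\begin{proof}
The product $P'=R_{N-1}\cdots R_2$ is the Kirillov projector of ${}_1\m_N$
with parameters $(u_2,\dots,u_n)$. Take $w_0\in W$ and put $w=w_0P'$. By the
induction hypothesis,
\begin{equation}\label{eq:partial}
wf_{ij}=0,\qquad 2\le j<i\le N.
\end{equation}
So every $P_{ij}(u_j)$ with $j\ge2$ fixes $w$. It follows that
$wQ(u)=wP_{21}(u)\cdots P_{n1}(u)$, and hence
\begin{equation}\label{eq:factorization}
w_0P=wR_1=wQ(u)P_{N1}(u).
\end{equation}
We claim that $wQ(u)$ is a finite sum of the form
\begin{equation}\label{eq:key}
wQ(u)=\sum_{m\ge0}z_m\Delta^{(m)}(u),\qquad z_m\in W^{N_-}.
\end{equation}
By \eqref{eq:partial} and Proposition~\ref{prop:last_row}(3), we can write
$w=\sum_my_mE_{1n}^m$ with $y_m\in K$. If $N=2$, this already implies
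\eqref{eq:key}, since $K=W^{N_-}$ and $\Delta^{(m)}(u)$ is a monic polynomial
of degree $m$ in $E_{11}$. If $N\ge3$, we apply Lemma~\ref{lm:shift} $m$ times
to the $m$-th term and get
\[
wQ(u)=\sum_{m\ge0}y_mQ(u-m\hbar)\,\Delta^{(m)}(u).
\]
Here $z_m=y_mQ(u-m\hbar)$ lies in $W^{N_-}$, by
Proposition~\ref{prop:last_row}(1) and the induction hypothesis for the module
$K$. This proves \eqref{eq:key}.

Now \eqref{eq:factorization}, \eqref{eq:key} and Lemma~\ref{lm:binomial} give
$w_0P=z_0\in W^{N_-}$.
\end{proof}

\begin{Example}
Let $N=3$ and $w=zE_{12}$ with $z\in W^{N_-}$. Then $wf_{32}=0$,
$wf_{21}=z(E_{11}-E_{22})$ and $wf_{21}^2=-2z$. Thus $P_{32}(u_2)$ fixes $w$,
and
\[
wP_{21}(u)=zE_{12}-z(E_{22}+u-\hbar)(E_{11}+u)=z\Delta(u),
\]
in agreement with \eqref{eq:key}. Since $z\Delta(u)f_{31}=-z$, the last factor
$P_{31}(u)$ sends this vector to $z\Delta(u)-z\Delta(u)=0$.
\end{Example}

\subsection{Left \texorpdfstring{$\fb^{\vec u}$}{b}-invariance}

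It remains to establish property (2).

\begin{Proposition}\label{prop:left}
The operator $P$ vanishes on $W\fb^{\vec u}$.
\end{Proposition}

\begin{proof}
We have $\fb^{\vec u}=\fb(u)+\fc$. For $i\le j\le n-1$ and $l\le n$, the
commutator $[E_{ij},E_{ln}]=\hbar\delta_{jl}E_{in}$ lies in $\hbar\fc$. So
$\fb(u)$ preserves $W\fc$, and it preserves $K$ by
Proposition~\ref{prop:last_row}(1). The decomposition $W=K\oplus W\fc$ then
yields
\[
W\fb^{\vec u}=K\fb(u)\oplus W\fc,\qquad\text{whence}\qquad
K\cap W\fb^{\vec u}=K\fb(u).
\]
Let $w\in W\fb^{\vec u}$ and $z=wP$. Then $z\in W^{N_-}\subset K$ by
Proposition~\ref{prop:right}, and $z\in W\fb^{\vec u}$ by
\eqref{eq:congruence}. Hence $z\in K\fb(u)$. By the induction hypothesis,
$Q(u)$ both fixes $z$ and kills it, so $z=0$.
\end{proof}

This completes the induction and the proof of Theorem~\ref{thm:main}.

\end{document}
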